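\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Local isometries of nilpotent groups and locally homogeneous spaces]{Isometries between open sets of nilpotent metric groups and of locally homogeneous metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an isometry between connected open subsets of simply connected nilpotent Lie groups is affine, for arbitrary left-invariant distances that induce the manifold topology.
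This extends a theorem of Le Donne and Ottazzi on Carnot groups and localizes a theorem of Kivioja and Le Donne.
We deduce it from a local form of the Gleason-Montgomery-Zippin theorem: if the local isometries of a locally compact, locally connected, finite-dimensional metric space act transitively, then the space is an analytic manifold, and all local isometries are analytic and preserve one Riemannian metric.
If the distance is a length distance, then it is subFinsler.
The main new tool is a variational problem whose minimizers are preserved by every isometry with small orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A distance with enough symmetries often determines a differentiable structure, and sometimes a group law. When the symmetries are defined on the whole space, this is well understood. They form a locally compact group, and the solution of Hilbert's fifth problem applies \cite{Gleason,Yamabe,MZ,Berestovskii,CKLNO}. Less is known about {\em local isometries}, that is, distance-preserving bijections between open sets. They do not form a group, because domains shrink under composition. Nor is it clear that such a map is determined by its restriction to a small ball.

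In this paper we show that local isometries are analytic as soon as they act transitively. We assume nothing else about the distance, and we assume about the topology only what is necessary for the space to be a manifold. On nilpotent groups we conclude that they are {\em affine}, i.e., Lie group isomorphisms followed by left translations.

Let us recall the earlier results. Riemannian isometries are smooth by \cite{MS}, and those of nilpotent Riemannian Lie groups are affine by the work of Wolf and Wilson \cite{Wolf,Wilson}. Global isometries of subRiemannian Carnot groups were treated by Hamenst\"adt and Kishimoto \cite{Hamenstadt,Kishimoto}. Le Donne and Ottazzi \cite{LO} proved that local isometries of subFinsler Carnot groups are affine, using the regularity theory of \cite{CC}. Their theorem has since been extended in two directions. Capogna and Le Donne \cite{CL} proved smoothness on equiregular subRiemannian manifolds. Their argument is local, but it needs the subLaplacian. Kivioja and Le Donne \cite{KL} allowed arbitrary left-invariant distances on Lie groups. They proved that isometries are analytic, and affine on connected nilpotent groups, but the maps must be globally defined. Neither method applies to a local isometry of a general distance, for which there may be no nonconstant rectifiable curve.

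For spaces that are only locally homogeneous, the closest result is due to Lebedeva and Nepechiy \cite{LN}: locally homogeneous $C^0$-Riemannian manifolds are smooth. They use the Lipschitz case of the Hilbert-Smith conjecture \cite{RS} and Newman's theorem. See also \cite{Pediconi}, and \cite{AC} for equicontinuous pseudogroups in which unique continuation is assumed. A proof of the full Hilbert-Smith conjecture has been announced in \cite{HS}. It concerns actions on manifolds, whereas our spaces are not known beforehand to be manifolds. We use no case of that conjecture.

\subsection{Statements of main results}
As in \cite{KL}, a {\em metric Lie group} is a Lie group with a left-invariant distance that induces the manifold topology. We call the distance {\em homogeneous} if, for each $t>0$, some automorphism of the group multiplies it by $t$.

\begin{theorem}\label{thm:affine}
Let $N_1$ and $N_2$ be connected, simply connected, nilpotent metric Lie groups. Let $f:\Omega_1\to\Omega_2$ be an isometry between nonempty connected open sets $\Omega_i\subseteq N_i$. Then $f$ is the restriction of an affine map $F:N_1\to N_2$.
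If both distances are length distances, or if both are homogeneous, then $F$ is an isometry.
\end{theorem}

For $N_1=N_2$ a subFinsler Carnot group, this is \cite[Theorem 1.1]{LO}. In the 2012 preprint that theorem is stated also for disconnected sets, and in that form it fails for $(\R^2,\ell^\infty)$. In Section \ref{afterthoughts} we give the example, and we characterize the length distances and the homogeneous distances for which connectedness can be dropped.

Theorem \ref{thm:affine} comes from a statement in which no group is given. A metric space is {\em locally homogeneous} if for any two points $p,q$ there is a local isometry that sends $p$ to $q$. No lower bound on the size of its domain is required. Dimension always means topological dimension.

\begin{theorem}\label{thm:main}
Let $(X,d)$ be a locally homogeneous metric space that is locally compact, locally connected, and finite-dimensional. Then $X$ admits a structure of analytic manifold and an analytic Riemannian metric $\rho$ such that every local isometry of $(X,d)$ is analytic and preserves $\rho$.

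If an open subset of $X$ is a coset manifold $G/H$ on which the Lie group $G$ acts by isometries, then on this subset the analytic structure is the usual one.
\end{theorem}

In particular, isometries between open subsets of metric Lie groups are analytic, and the same holds for homogeneous manifolds with arbitrary invariant distances inducing their topology.

Our last result is the local form of Berestovski\u\i's description of homogeneous length spaces \cite{Berestovskii}. It also extends \cite[Theorem 1.2]{LO} from global to local isometries.

\begin{theorem}\label{thm:length}
Let $(X,d)$ be a locally homogeneous length space that is locally compact and finite-dimensional. Then $d$ is the subFinsler distance of an analytic bracket-generating subbundle $\Delta\subseteq TX$ with a continuous norm, both invariant under local isometries.
Moreover, let $f,h$ be local isometries with the same connected domain. If $f(p)=h(p)$ and $df_p|_{\Delta_p}=dh_p|_{\Delta_p}$ at one point $p$, then $f=h$.
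\end{theorem}

Lebedeva and Nepechiy \cite[Section 1]{LN} asked for a description of locally homogeneous, locally compact length spaces, as a metric version of the Bing-Borsuk conjecture. Theorem \ref{thm:length} gives it in finite dimension. We do not treat infinite-dimensional spaces. We also leave open the following point.

\begin{question}
Can connectedness be dropped from Theorem \ref{thm:affine} for subFinsler Carnot groups whose norm is strictly convex?
\end{question}

\subsection{Structure of the paper}
Section \ref{notation} lists the results that we quote. In Section \ref{balls} we obtain isometries between balls of a uniform radius, and an invariant measure. Section \ref{trapping} contains the main new step: every point has small neighborhoods that are preserved by all isometries with small orbits. In Section \ref{isotropy} we deduce that isotropy groups become Lie groups when restricted to a smaller ball. In Section \ref{localgroup} we then find radii at which isometries extend uniquely, and so form a local Lie group. Theorems \ref{thm:main}, \ref{thm:affine}, and \ref{thm:length} are proved in Sections \ref{proofmain}, \ref{proofaffine}, and \ref{prooflength}. Section \ref{afterthoughts} discusses the hypotheses.

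\section{Preliminaries}

\subsection{General notation}\label{notation}
We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls. An isometry from $B(p,r)$ onto $B(q,r)$ is {\em centered} if it sends $p$ to $q$. In this case its restriction to $B(x,s)$ is centered whenever $d(p,x)+s\le r$. Every local isometry is centered on all sufficiently small balls around a given point of its domain. If $\mathcal F$ is a set of maps, then $\mathcal F|_A$ is the set of their restrictions to $A$.

A {\em local group} \cite{Goldbring} is a Hausdorff space $G$ with an element $e$, a continuous inversion $G\to G$, and a continuous product defined on an open subset of $G\times G$. One requires that $ge=eg=g$ and $gg^{-1}=g^{-1}g=e$ for all $g$, and that $(gh)k=g(hk)$ whenever both sides are defined.

\begin{theorem}[Gleason-Montgomery-Zippin, van den Dries-Goldbring]\label{H5}
A metrizable local group that is locally compact, locally connected, and finite-dimensional is isomorphic, near the identity, to a Lie group.
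\end{theorem}

Indeed, a locally compact local group is locally isomorphic to a topological group by \cite[Theorem 1.1]{DG} and the remark following it. A locally compact, locally connected, finite-dimensional group is a Lie group by \cite[Chapter IV]{MZ}.

\begin{theorem}[\cite{Gleason50}]\label{slice}
If a compact Lie group $K$ acts continuously and freely on a metrizable space $Z$, then $Z\to Z/K$ is a locally trivial bundle with fiber $K$.
\end{theorem}

\begin{theorem}[{\cite[page 213]{MZ}}]\label{joint}
A continuous action of a Lie group on an analytic manifold by analytic maps is jointly analytic.
\end{theorem}

We also use the following standard facts. By the Peter-Weyl theorem, a compact metrizable group has a decreasing sequence of closed normal subgroups with Lie quotients and trivial intersection. A compact group is a Lie group if and only if it has no small subgroups. Hence a compact extension of a Lie group by a Lie group is a Lie group. A decreasing sequence of compact Lie groups is eventually constant. Continuous local homomorphisms of Lie groups are analytic near the identity.

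\subsection{Isometries of balls and an invariant measure}\label{balls}
Until the end of Section \ref{proofmain}, the space $X$ is as in Theorem \ref{thm:main}. We fix $o\in X$ and write $B_r:=B(o,r)$. The Baire category argument in the next lemma is taken from \cite[Section 3.1]{LN}.

\begin{lemma}\label{uniform}
There is $R_0>0$ such that $\bar B(o,2R_0)$ is compact and, for each $x\in\bar B(o,R_0)$, there is a centered isometry $B_{R_0}\to B(x,R_0)$.
\end{lemma}

\begin{proof}
Take $r_0$ with $\bar B(o,2r_0)$ compact, and let $r\le r_0$. The centered isometries $h:B_r\to B(h(o),r)$ with $h(o)\in\bar B(o,r_0)$ form a compact set for uniform convergence. This follows from the Ascoli-Arzel\`a theorem, once we check that a limit $h$ of such maps $h_n$ is onto. If $y\in B(h(o),r)$, then $h_n^{-1}(y)$ is defined for large $n$ and subconverges to a point $x$ with $d(o,x)=d(h(o),y)<r$. Thus $h(x)=y$.

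Hence the set $F_r$ of the points $h(o)$ is closed. The sets $F_{r_0/n}$ cover $\bar B(o,r_0)$, so by Baire's theorem some $F_r$ contains a ball $B(p,s)$. Decrease $s$ so that $s\le r$ and there is a centered isometry $f:B(p,s)\to B_s$. If $x\in \bar B(o,s/2)$, then $f^{-1}(x)\in F_r$ and $f$ is centered on $B(f^{-1}(x),s/2)$. So $R_0:=s/2$ works.
\end{proof}

Set $Y:=\bar B(o,R_0)$. For $0<R\le R_0$, define
\begin{align*}
P_R&:=\{h:B_R\to B(h(o),R)\text{ centered isometry}\mid h(o)\in Y\},\\
K_R&:=\{h\in P_R\mid h(o)=o\}.
\end{align*}
With uniform convergence, $P_R$ is a compact metrizable space and $K_R$ is a compact group. The evaluation map
$$\ev:P_R\to Y,\qquad h\mapsto h(o),$$
is continuous, closed, and surjective. Its fibers are the orbits $hK_R$. Since the saturation of an open set is open, $\ev$ is also open.

The following is Haar's construction, compare \cite{Loomis}.

\begin{lemma}\label{measure}
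There is a Radon measure $\mu$ on $B_{2R_0}$ that is positive on nonempty open sets and is preserved by every isometry between open subsets of $B_{2R_0}$.
\end{lemma}

\begin{proof}
For $A\subseteq B_{2R_0}$ compact, let $n_j(A)$ be the largest cardinality of a $1/j$-separated subset of $A$. Suppose that $A'$ is compact with nonempty interior. By local homogeneity, $A$ is a union of finitely many sets, say $m$, each isometric to a subset of $A'$. So $n_j(A)\le m\,n_j(A')$ for all $j$. Therefore the limit $c(A)$ of $n_j(A)/n_j(Y)$ along a fixed nonprincipal ultrafilter is finite, and it is positive if $A$ has nonempty interior.

The function $c$ is monotone, subadditive, and additive on disjoint compact sets. By \cite[\S\S53--54]{Halmos}, there is a Radon measure with $\mu(U)=\sup\{c(A)\mid A\subseteq U\text{ compact}\}$ for all open $U$. Isometric compact sets have the same value of $c$. This gives invariance on open sets, and then on Borel sets by regularity.
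\end{proof}

\subsection{Isometries with small orbits}\label{trapping}
We construct a bump function that is a Lipschitz function of its own potential. It minimizes an energy of a type familiar from aggregation-diffusion models in Euclidean space, see for example \cite{BDF}.

\begin{lemma}\label{bump}
For every $\eta\in(0,R_0)$ there are $a,\lambda>0$ and a continuous function $\psi:Y\to[0,\infty)$ such that $o\in\{\psi>0\}\subseteq B_\eta$ and
\begin{equation}\label{EL}
a\psi=\max\{\lambda-u,0\}\ \text{ on }Y,\qquad\text{where } u(x):=\int_Y d(x,y)\psi(y)\dd\mu(y).
\end{equation}
\end{lemma}

\begin{proof}
On the closed convex set $\mathcal D:=\{\psi\in L^2(Y,\mu)\mid\psi\ge0,\ \int\psi\dd\mu=1\}$ consider
$$I(\psi):=\int_Y\!\int_Y d(x,y)\psi(x)\psi(y)\dd\mu(x)\dd\mu(y)+a\int_Y\psi^2\dd\mu,\qquad \lambda:=\inf_{\mathcal D} I.$$
Testing with the normalized indicator function of $B_{\eta/8}$ gives $\lambda\le\eta/4+a/\mu(B_{\eta/8})$. Fix $a>0$ so small that $2\lambda<\eta$. The first term of $I$ is nonnegative on $\mathcal D$. It is also weakly sequentially continuous, because the kernel $d$ defines a compact operator. So the infimum is attained, and $\lambda>0$.

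Let $\psi$ be any minimizer, with potential $u$ as in \eqref{EL}. Differentiating $I(\psi+t(\chi-\psi))$ at $t=0$, we get
$$\int_Y(u+a\psi)\chi\dd\mu\ \ge\ \int_Y(u+a\psi)\psi\dd\mu=\lambda,\qquad\forall\chi\in\mathcal D.$$
Thus $u+a\psi\ge\lambda$ almost everywhere, with equality almost everywhere on $\{\psi>0\}$. After changing $\psi$ on a null set, \eqref{EL} holds and $\psi$ is continuous. The triangle inequality gives $d(x,x')\le u(x)+u(x')$. Hence the set $\{\psi>0\}=\{x\in Y\mid u(x)<\lambda\}$ has diameter at most $2\lambda<\eta$.

It remains to find a minimizer with $u(o)<\lambda$. Pick $x_0\in Y$ with $u(x_0)<\lambda$, and $h\in P_{R_0}$ with $h(o)=x_0$. Extend $\psi$ by zero outside $Y$. It vanishes outside $B(x_0,\eta)$, which lies in the image of $h$. Since $h$ preserves $d$ and $\mu$, the function $\psi\circ h$, extended by zero, is in $\mathcal D$ and has the same energy. It is therefore a minimizer, and its potential at $o$ equals $u(x_0)$.
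\end{proof}

The next statement replaces Yamabe's lemma that the small subgroups of a locally compact group generate a small subgroup \cite{Yamabe}. The telescoping sum in the proof goes back to Gleason \cite{Gleason}. What is new is the use of \eqref{EL}, which gives exact invariance without composing different maps.

\begin{proposition}\label{trap}
For every $\eta\in(0,R_0)$ there are $\varepsilon>0$ and an open set $O$, with $o\in O\subseteq B_\eta$, having the following property. Let $W$ be open with $O\subseteq W\subseteq Y$, and let $q$ be an isometry of $W$ onto itself such that
$$d(q^n(x),x)\le\varepsilon,\qquad\forall x\in W,\ \forall n\in\N.$$
Then $q(O)=O$.
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{bump}, set $O:=\{\psi>0\}$ and $\varepsilon:=a/(2\mu(Y))$. Consider the bounded function $w:=u\circ q-u$ on $W$, and put $m:=\sup_W|w|$. Since $\psi$ vanishes outside $W$, and $q$ preserves $d$ and $\mu$, we have
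$$w(x)=\int_W d(x,y)\big(\psi(q(y))-\psi(y)\big)\dd\mu(y).$$
By \eqref{EL}, $|\psi\circ q-\psi|\le m/a$ on $W$. Therefore $w$ is Lipschitz with constant $\mu(Y)m/a$. It follows that $|w(q^j(x))-w(x)|\le m/2$ for all $x\in W$ and all $j$. Averaging over $j=0,\dots,n-1$ gives
$$\left|\frac{u(q^n(x))-u(x)}{n}-w(x)\right|\le\frac m2.$$
As $u$ is bounded on $Y$, letting $n\to\infty$ yields $m\le m/2$. So $m=0$, and $\psi\circ q=\psi$ on $W$.
\end{proof}

\subsection{The isotropy groups}\label{isotropy}
Finite dimension enters through a classical argument of Montgomery and Zippin \cite{MZ}, which we recall.

\begin{lemma}\label{orbit}
Let a compact metrizable group $J$ act continuously and transitively on a finite-dimensional metric space $Z$, and let $z\in Z$. Then there is a continuous homomorphism $\pi$ from $J$ to a Lie group such that the orbit of $z$ under $\ker\pi$ is totally disconnected.
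\end{lemma}

\begin{proof}
Let $J_1\supseteq J_2\supseteq\cdots$ be closed normal subgroups with Lie quotients and trivial intersection. Let $S$ be the stabilizer of $z$. Then $Z$ is the inverse limit of the compact manifolds $Z_i:=J/J_iS$, and the maps $Z_{i+1}\to Z_i$ are fiber bundles. A closed cell embedded in $Z_i$ lifts successively to $Z_{i+1},Z_{i+2},\dots$, so it embeds in $Z$. Hence $\dim Z_i\le\dim Z$, and $\dim Z_i$ is constant from some index $i_0$ on. For $i\ge i_0$ the fibers of $Z_i\to Z_{i_0}$ are finite. So $J_{i_0}z$ is an inverse limit of finite sets, and we take $\pi:J\to J/J_{i_0}$.
\end{proof}

\begin{proposition}\label{isotropyLie}
For every $R\in(0,R_0]$ and all sufficiently small $s>0$, the compact group $K_R|_{B_s}$ is a Lie group.
\end{proposition}

\begin{proof}
We shall conjugate a small subgroup of $K_R$ by a connected family of isometries, and show that all the conjugates lie in one compact group.

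Let $C\subseteq B_{R/4}$ be a compact connected neighborhood of $o$. Let $E$ be the connected component of $\id$ in the compact set $Q:=\ev^{-1}(C)\subseteq P_R$. The map $\ev:Q\to C$ is open and closed, so it sends every nonempty clopen subset of $Q$ onto $C$. Since $E$ is the intersection of the clopen sets that contain $\id$, compactness gives
\begin{equation}\label{onto}
\ev(E)=C.
\end{equation}

Take $O$ and $\varepsilon$ from Proposition \ref{trap} with $\eta=R/8$. The isometry group $J$ of the compact set $\overline O$ is compact and metrizable. Let $\pi$ be given by Lemma \ref{orbit} for the orbit $Jo\subseteq X$ and the point $o$. Choose a closed normal subgroup $D$ of $K_R$ such that $K_R/D$ is a Lie group and the elements of $D$ move every point by at most $\varepsilon$.

Let $h\in E$ and $k\in D$. We have $h(B_{R/4})\subseteq B_{R/2}\subseteq h(B_R)$ and $k(B_{R/2})=B_{R/2}$. So $h^{-1}kh$ is an isometry of the open set $h^{-1}(B_{R/2})$ onto itself, and this set contains $B_{R/4}\supseteq\overline O$. The powers $h^{-1}k^nh$ move points by at most $\varepsilon$. By Proposition \ref{trap},
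$$\theta_h(k):=(h^{-1}kh)|_{\overline O}\in J.$$
Each $\theta_h:D\to J$ is a homomorphism, and $(h,k)\mapsto\theta_h(k)$ is continuous.

Set $D':=\ker(\pi\circ\theta_{\id})$, so that $D/D'$ is a Lie group. The set of $h\in E$ for which the group $\pi(\theta_h(D'))$ is trivial is closed and contains $\id$. It is also open, because $D'$ is compact and Lie groups have no small subgroups. Hence it is all of $E$.

Fix $k\in D'$. We have shown that the continuous map $h\mapsto\theta_h(k)(o)$ sends the connected set $E$ into the totally disconnected set $(\ker\pi)o$. So it is constant, with value $k(o)=o$. This means that $k(h(o))=h(o)$ for all $h\in E$. By \eqref{onto}, the group $D'$ fixes $C$ pointwise.

Now let $s<R$ be such that $B_s\subseteq C$. Then $D|_{B_s}$ is a quotient of $D/D'$, and $(K_R|_{B_s})/(D|_{B_s})$ is a quotient of $K_R/D$. Both are Lie groups, hence so is $K_R|_{B_s}$.
\end{proof}

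\subsection{A local Lie group of isometries}\label{localgroup}
We use the descending chain condition to extend isometries, an idea found in \cite[Section 3.1]{LN}. A second use of it gives uniqueness of the extensions, in place of Newman's theorem.

\begin{proposition}\label{localLie}
For every $R\in(0,R_0]$ there are $0<\delta<s_1<s_2<R_2<R$ such that
$$G:=\{h|_{B_{s_2}}\mid h\in P_{R_2},\ h(o)\in B_\delta\},$$
with the topology of uniform convergence, has the following properties.
\begin{itemize}
\item[(i)] $G$ is a local group, whose product is determined by $(gh)(x)=g(h(x))$ for $x\in B_{s_1}$.
\item[(ii)] $K:=K_{R_2}|_{B_{s_2}}$ is a compact Lie group. The map $G\to B_\delta$, $g\mapsto g(o)$, is open and onto, and its fibers are the cosets $gK$.
\item[(iii)] Near the identity, $G$ is isomorphic to a Lie group.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{isotropyLie}, fix $s_0<R/2$ such that $H:=K_{R/2}|_{B_{s_0}}$ is a Lie group. Its closed subgroups $K_t|_{B_{s_0}}$ decrease as $t$ increases from $R/2$ to $R$. So there are $R/2<R_1<R_2<R$ with $K_{R_1}|_{B_{s_0}}=K_{R_2}|_{B_{s_0}}$. The closed subgroups $\{k\in H\mid k|_{B_s}=\id\}$ decrease as $s$ increases to $s_0$. So they coincide for two values $0<s_1<s_2<s_0$. We claim the following.
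\begin{itemize}
\item[(E)] Every $h\in P_{R_1}$ agrees on $B_{s_2}$ with an element of $P_{R_2}$.
\item[(U)] If $h,h'\in P_{R_1}$ agree on $B_{s_1}$, then they agree on $B_{s_2}$.
\end{itemize}
For (E), take $h'\in P_{R_2}$ with $h'(o)=h(o)$. Then $h'^{-1}h\in K_{R_1}$ agrees on $B_{s_0}$ with some $k\in K_{R_2}$, and $h'k$ is the required element. For (U), apply the choice of $s_1,s_2$ to the restriction of $h'^{-1}h\in K_{R_1}$ to $B_{s_0}$.

By (E), the compact space $\mathcal G:=P_{R_2}|_{B_{s_2}}$ equals $P_{R_1}|_{B_{s_2}}$. By (U), restriction to $B_{s_1}$ is injective on $\mathcal G$, hence a homeomorphism onto its image. Choose $\delta>0$ with
$$3\delta<\min\{s_1,\ s_2-s_1,\ R_2-R_1\}.$$
The set $G$ is open in $\mathcal G$, so it is locally compact and metrizable.

Let $g,h\in G$, with extensions $\tilde g,\tilde h\in P_{R_2}$. The restrictions of $\tilde g\circ\tilde h$ and $\tilde g^{-1}$ to $B_{R_1}$ are defined and belong to $P_{R_1}$. Restricting further to $B_{s_2}$, we get elements $gh\in\mathcal G$ and $g^{-1}\in G$. On $B_{s_1+\delta}$ they are the composition of $g$ and $h$, and the inverse map of $g$. Since restriction to $B_{s_1}$ is an embedding, they do not depend on the extensions and they depend continuously on $g$ and $h$. We declare the product to be defined when $gh\in G$. Both $(gh)k$ and $g(hk)$ equal $g\circ h\circ k$ on $B_{s_1}$, so they coincide. The other axioms are checked in the same way. This proves (i).

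The group $K$ is a quotient of a closed subgroup of $H$, so it is a compact Lie group. It acts freely on $\mathcal G$ by composition on the right. Its orbits are the fibers of the evaluation $\mathcal G\to Y$, which is therefore open, as in Section \ref{balls}. This gives (ii). By Theorem \ref{slice}, the space $G$ is locally homeomorphic to $B_\delta\times K$. Hence it is locally connected and finite-dimensional, and (iii) follows from Theorem \ref{H5}.
\end{proof}

\section{Isometries of locally homogeneous spaces}

We first prove Theorem \ref{thm:main}, and then derive the other two theorems from it.

\subsection{Analyticity of local isometries}\label{proofmain}
A local isometry with a very small domain need not come from the local group $G$ above. For this reason we compare the structures obtained at different scales.

\begin{definition}[Models]
A {\em model} at $p\in X$ consists of a structure of analytic manifold on an open neighborhood of $p$, a Lie group $L$, and an analytic local action $(l,x)\mapsto l\cdot x$, defined near $(e,p)$. We require that each map $x\mapsto l\cdot x$ preserve $d$, and that $l\mapsto l\cdot p$ be a submersion at $e$.
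\end{definition}

A model at $p$ is also a model at all nearby points, and local isometries carry models to models. Each model has a {\em section}: an analytic map $\sigma$ from a neighborhood of $p$ to $L$ with $\sigma(p)=e$ and $\sigma(x)\cdot p=x$.

Each local group $G$ of Proposition \ref{localLie} gives a model at $o$, by the usual construction of coset manifolds. Namely, write ${\rm Lie}(G)=\mathfrak m\oplus\mathfrak k$ with $\mathfrak k={\rm Lie}(K)$. The map $(Z,T)\mapsto\exp(Z)\exp(T)$ gives analytic coordinates on $G$ near $e$, in which the cosets of $K$ are the sets where $Z$ is constant. By part (ii) of the proposition, $Z\mapsto\exp(Z)(o)$ is a homeomorphism from a neighborhood of $0$ in $\mathfrak m$ onto a neighborhood of $o$. In this chart, $g$ sends $Z$ to the first coordinate of $g\exp(Z)$. So the action is analytic and $g\mapsto g(o)$ is a submersion at $e$.

\begin{lemma}\label{models}
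Any two models at a point define the same analytic structure near that point.
\end{lemma}

\begin{proof}
By local homogeneity we may assume that the point is $o$. Let $L_1,L_2$ be the two groups. Take $R\le R_0$ so small that both local actions are defined on $B_{3R}$. For $l\in L_i$ close to $e$, the map $x\mapsto l\cdot x$ sends $B_R$ onto $B(l\cdot o,R)$, with inverse given by $l^{-1}$. So it belongs to $P_R$.

Let $G$ be given by Proposition \ref{localLie} for this $R$. Restriction to $B_{s_2}$ defines continuous local homomorphisms $\iota_i:L_i\to G$, which are analytic near $e$. If $\sigma_i$ is a section of the $i$-th model, then
$$x=\iota_i(\sigma_i(x))(o)\qquad\text{for $x$ near $o$}.$$
Hence the identity map, from the $i$-th model to the model given by $G$, is analytic near $o$. It intertwines the actions of $l$ and $\iota_i(l)$, so it has constant rank near $o$. A homeomorphism of constant rank is a diffeomorphism. Thus both structures agree near $o$ with the one given by $G$.
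\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is a model at $o$, hence at every point. By Lemma \ref{models}, the models define an analytic structure on $X$. Local isometries carry models to models, so they are analytic. The action of a Lie group on a coset manifold by isometries is a model at each point, which gives the last assertion of the theorem.

We now construct $\rho$. By Proposition \ref{isotropyLie} and Theorem \ref{joint}, the group $\Gamma_R:=\{dk_o\mid k\in K_R\}$ is a compact subgroup of ${\rm GL}(T_oX)$. So the vector space $S_R$ of $\Gamma_R$-invariant quadratic forms contains a positive definite one. As $R$ decreases to $0$, the groups $\Gamma_R$ increase and the finite-dimensional spaces $S_R$ decrease. Hence $S_R$ is eventually constant. We obtain a scalar product $\rho_o$ that is invariant under all local isometries fixing $o$.

For $x\in X$ set $\rho_x:=h_*\rho_o$, where $h$ is any local isometry with $h(o)=x$. This does not depend on $h$, and $\rho$ is preserved by all local isometries. In a model at $p$ we have $\rho_x=\sigma(x)_*\rho_p$, so $\rho$ is analytic.
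\end{proof}

\subsection{Isometries of open sets in nilpotent groups}\label{proofaffine}
We need two Riemannian results.

\begin{theorem}[{\cite[Chapter VI, Corollary 6.4]{KN}}]\label{extension}
An isometry of metric tensors between connected open subsets of two complete, connected, simply connected, analytic Riemannian manifolds extends to a global isometry.
\end{theorem}

\begin{theorem}[{\cite{Wolf,Wilson}, see \cite[Theorem 1.2]{KL}}]\label{wolf}
A global isometry between connected nilpotent Lie groups with left-invariant Riemannian metrics is affine.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let $d_i$ be the distance of $N_i$. On the disjoint union $X:=N_1\sqcup N_2$, consider the distance that equals $\min\{d_i,1\}$ on $N_i$ and equals $1$ between the two pieces. The left translations and the map $f$ are local isometries of $X$, so $X$ is locally homogeneous. Theorem \ref{thm:main} gives left-invariant Riemannian metrics $\rho_i$ on $N_i$ such that $f$ is analytic and $f^*\rho_2=\rho_1$. By Theorems \ref{extension} and \ref{wolf}, the map $f$ extends to $F=\tau\circ\phi$, with $\tau$ a left translation and $\phi$ an isomorphism.

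By left invariance, $\phi$ preserves distances on every left translate of $\Omega_1$. So it preserves the lengths of curves. If $d_1$ and $d_2$ are length distances, it follows that $F$ is an isometry.

Suppose instead that $d_1$ and $d_2$ are homogeneous. Let $A_r$ be the group of automorphisms of $N_1$ that restrict to an isometry of $B(e,r)$ onto itself. It is closed in ${\rm Aut}(N_1)$ and preserves $\rho_1$, so it is a compact Lie group. For $r<r'$ we have $A_{r'}\subseteq A_r$, and the two groups are conjugate by a dilation. They have the same dimension and the same number of components, so they are equal.

Fix $r$ such that $\phi$ is a centered isometry on $B(e,r)$, and let $r'>r$. Composing $\phi$ with dilations on both sides gives an isomorphism $\phi'$ that is a centered isometry on $B(e,r')$. Then $\phi'^{-1}\phi\in A_r=A_{r'}$, so $\phi$ preserves distances on $B(e,r')$. Since $r'$ is arbitrary, $F$ is an isometry.
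\end{proof}

\subsection{Locally homogeneous length spaces}\label{prooflength}
Given a normed subbundle $\Delta$, a curve is {\em horizontal} if it is absolutely continuous and $\dot\gamma\in\Delta$ almost everywhere. The {\em subFinsler distance} $d_\Delta(p,q)$ is the infimum of $\int\norm{\dot\gamma}$ over horizontal curves from $p$ to $q$. With Theorem \ref{thm:main} at hand, we can adapt Berestovski\u\i's approach \cite{Berestovskii} to local actions.

\begin{proof}[Proof of Theorem \ref{thm:length}]
A length space is connected and locally connected, so Theorem \ref{thm:main} applies. For $v\in T_pX$ define
$$\norm v:=\inf\ \liminf_{i\to\infty}\frac{d(p,x_i)}{t_i}\in[0,\infty],$$
where the infimum is over the sequences $t_i\downarrow0$ and $x_i\to p$ such that $(x_i-p)/t_i\to v$ in a chart. Put $\Delta_p:=\{v\in T_pX\mid\norm v<\infty\}$. These objects do not depend on the chart and are invariant under local isometries.

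Fix a model at $p$, with group $L$ and section $\sigma$. For $Z\in{\rm Lie}(L)$, let $Z^\dag_p$ be the velocity of $\exp(tZ)\cdot p$ at $t=0$, and set $\ell_Z(t):=d(p,\exp(tZ)\cdot p)$. For $l,l'$ near $e$ we have
\begin{equation}\label{subadd}
d(p,ll'\cdot p)\le d(p,l\cdot p)+d(p,l'\cdot p).
\end{equation}
Let $Z_i\to Z$ and $t_i\downarrow0$, and let $t>0$ be small, depending only on $Z$. With $n_i:=\lfloor t/t_i\rfloor$, inequality \eqref{subadd} gives $\ell_{Z_i}(n_it_i)\le n_i\ell_{Z_i}(t_i)$ for large $i$. Hence
\begin{equation}\label{lsc}
\ell_Z(t)\le t\,\liminf_{i\to\infty}\ell_{Z_i}(t_i)/t_i.
\end{equation}
Taking $Z_i=Z$, we see that $\nu(Z):=\lim_{t\downarrow0}\ell_Z(t)/t$ exists in $[0,\infty]$ and that
\begin{equation}\label{upper}
\ell_Z(t)\le t\,\nu(Z)\qquad\text{for small }t>0.
\end{equation}
The function $\nu$ is even and positively homogeneous. It is subadditive by \eqref{subadd} and the Lie-Trotter product formula. By \eqref{upper}, it vanishes exactly when $Z^\dag_p=0$. So $\nu(Z)$ depends only on $Z^\dag_p$. Use the chart $Z\mapsto\exp(Z)\cdot p$, with $Z$ in a complement of $\{\nu=0\}$. Then \eqref{lsc} shows that $\Vert Z^\dag_p\Vert=\nu(Z)$. Thus $\Delta_p$ is a subspace and $\norm\cdot$ is a norm on it. Transporting them by $\sigma(x)$, we see that $\Delta$ is an analytic subbundle with a continuous norm.

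We show that $d_\Delta\le d$. Let $d_\rho$ be the Riemannian distance. Since $\norm v>0$ for $v\ne0$, compactness of the unit sphere of $\rho_p$ gives $c>0$ with $d(p,x)\ge c\,d_\rho(p,x)$ for $x$ near $p$. Moving $p$ by $L$, we get the same inequality for all pairs of points near $p$. So a curve $\gamma$ parametrized by $d$-arclength is locally Lipschitz for $d_\rho$. By the definition of the norm, $\norm{\dot\gamma}\le1$ wherever the derivative exists. As $d$ is a length distance, $d_\Delta\le d$.

Conversely, we show that $d(\gamma(0),\gamma(1))\le\int_0^1\norm{\dot\gamma}$ for every horizontal curve $\gamma$. By subdivision, we may assume that $\gamma$ stays close to a point $p$. Put $l(t):=\sigma(\gamma(t))$ and $Z(t):=l(t)^{-1}\dot l(t)$. Then $\dot\gamma(t)=l(t)_*Z(t)^\dag_p$, so $\nu(Z(t))=\norm{\dot\gamma(t)}$ almost everywhere. Approximate $Z$ in $L^1$ by step functions $Z_n$ with values in the subspace $\{\nu<\infty\}$. The solutions of $l_n^{-1}\dot l_n=Z_n$ with $l_n(0)=l(0)$ converge uniformly to $l$. By \eqref{upper} and the triangle inequality,
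$$d(l_n(0)\cdot p,\,l_n(1)\cdot p)\le\int_0^1\nu(Z_n(t))\dd t.$$
The claim follows in the limit. Hence $d=d_\Delta$.

Set $\Delta^0:=0$, $\Delta^1:=\Delta$, and $\Delta^{j+1}:=\Delta^j+[\Delta,\Delta^j]$ for $j\ge1$. By local homogeneity these are subbundles. The largest one is involutive, and horizontal curves stay in its leaves. Since $d_\Delta$ is finite, there is only one leaf. So $\Delta$ is bracket-generating.

Finally, let $f,h,p$ be as in the statement, and let $T$ be the differential of $h^{-1}\circ f$ at $p$. The Lie bracket induces $T$-equivariant surjections
$$\Delta_p\otimes(\Delta^j_p/\Delta^{j-1}_p)\to\Delta_p^{j+1}/\Delta^j_p.$$
Since $T$ is the identity on $\Delta_p$, it is the identity on all these quotients. So $T$ is unipotent. It also preserves $\rho_p$, hence $T=\id$. Thus $f$ and $h$ are Riemannian isometries on a connected set with the same value and differential at $p$, and they coincide.
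\end{proof}

\subsection{Afterthoughts}\label{afterthoughts}
None of the topological hypotheses of Theorem \ref{thm:main} can be removed, even for globally homogeneous spaces. The $p$-adic integers lack only local connectedness. The torus $(\mathbb S^1)^\N$, with an invariant distance, lacks only finite dimension. A homogeneous $\R$-tree with branch points lacks only local compactness.

For general distances, the map $F$ of Theorem \ref{thm:affine} need not be an isometry. An example is the identity of $\R$, with the distances $|x-y|$ and $\min\{|x-y|,1\}$. If the groups are not simply connected, one can lift the metrics $\rho_i$ to the universal covers. The same proof then shows that $x\mapsto f(p)^{-1}f(px)$ is a local isomorphism near $e$, for each $p\in\Omega_1$.

Connectedness of $\Omega_1$ is needed already for Carnot groups. In $(\R^2,\ell^\infty)$, let $U$ and $V$ be the open unit balls centered at $(0,0)$ and $(10,0)$. Let $f$ be the identity on $U$ and the translation by $(0,1)$ on $V$. Before and after applying $f$, the distance between points of different pieces is the difference of their first coordinates. So $f$ is an isometry, and it is not affine. The next statement shows that translations in a central direction account for every such failure.

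\begin{proposition}\label{disconnected}
Let $N$ be a connected, simply connected, nilpotent metric Lie group whose distance $d$ is a length distance or is homogeneous. The following are equivalent.
\begin{itemize}
\item[(i)] Some isometry between open subsets of $N$ is not the restriction of an affine map.
\item[(ii)] There is a central element $z\neq e$ such that $d(e,wz)=d(e,w)$ for all $w$ in some nonempty open set.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (ii), and let $w_0$ be in that open set. Neither $w_0$ nor $w_0z$ equals $e$. Take small neighborhoods $U$ of $e$ and $V$ of $w_0$. The map that is the identity on $U$ and multiplication by $z$ on $V$ is an isometry between open sets. It is not affine, since an affine map is determined by its restriction to $U$.

Assume (i). By Theorem \ref{thm:affine}, the given map agrees with two different affine isometries of $N$ on two components $U,V$ of its domain. Composing with the inverse of the first, we get an affine isometry $A\ne\id$ such that
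\begin{equation}\label{twopieces}
d(x,y)=d(x,A(y)),\qquad\forall (x,y)\in U\times V.
\end{equation}
There is an automorphism $\alpha$ with $A(gy)=\alpha(g)A(y)$ for all $g,y\in N$.

If $\alpha=\id$, then $A(y)=yz$ with $z\neq e$, and conjugation by $z$ is an isometry. So $\Ad_z$ preserves a scalar product, by Theorem \ref{thm:main}. It is also unipotent, hence trivial. Thus $z$ is central, and \eqref{twopieces} gives (ii).

Suppose that $\alpha\ne\id$. For $Z\in{\rm Lie}(N)$, let $Z_x$ and $Z_y$ denote the corresponding right-invariant vector field, acting in the first and in the second variable. View $d$ as a distribution on $U\times V$. Left invariance gives $(Z_x+Z_y)d=0$. The right-hand side of \eqref{twopieces} is invariant under $(x,y)\mapsto(\alpha(g)x,gy)$, so also $((\alpha_*Z)_x+Z_y)d=0$. Hence the subspace $\mathfrak i:=\{Z\mid Z_xd=0\}$ contains the image of $\alpha_*-\id$, and is not zero. Taking commutators with the operators $Z_x+Z_y$ shows that $\mathfrak i$ is an ideal. By nilpotency it contains a central vector $Z\neq0$. Then $d$ is locally constant along the flow of $Z_x$ in $U\times V$, and (ii) holds with $z=\exp(tZ)$ for small $t\ne0$.
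\end{proof}

For subRiemannian distances these conditions never hold. Indeed, by \cite[Section 3.3]{LO}, a local isometry of such a group that is the identity on a nonempty open set is the identity on its whole domain. So Theorem \ref{thm:affine} is true without connectedness for all simply connected nilpotent subRiemannian Lie groups.

\end{document}
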